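\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sph}{\widehat{\mathbb{C}}}
\DeclareMathOperator{\spn}{span}

\title{A Converse to Gorman's Rank Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorman showed that a utility-derived demand system which aggregates exactly over incomes has rank at most three. We prove a converse. Locally in prices, and on any compact range of incomes, every demand system of constant rank at most three is a smooth limit of utility-derived, exactly aggregable systems. Laurent polynomials in income suffice for this, while polynomials in income or in log income do not. With deflated income, the same holds in rank four. We also classify the exactly aggregable systems near generic prices, for any number of income functions.
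\end{abstract}

\section{Introduction}

Two requirements have shaped the functional forms of applied demand analysis. Welfare calculations need household demand to come from utility maximization. The use of market data needs total demand to depend on the income distribution through finitely many statistics. The usual way to obtain the second property, \emph{exact aggregation}, is to write demand at prices $p$ and income $x$ as:
\begin{equation}\label{gorman}
    q(p,x)=\sum_{k=1}^K A_k(p)\,g_k(x),
\end{equation}
with vectors $A_k$ and scalars $g_k$. \citet{gorman81} discovered that the two requirements conflict. However large $K$ is, Slutsky symmetry forces the Engel curves at each price to span a space of dimension at most three. This dimension is the \emph{rank} of the system.

Gorman's condition is necessary, and it leaves two questions. Which preferences generate demands of the form \eqref{gorman}? And does exact aggregation have any testable content beyond the bound on rank? The first question has been answered when $K$ equals the rank or barely exceeds it. But a larger $K$ permits new preferences.

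\begin{example}\label{introex}
Let $b(p)>0$ be homogeneous of degree one, and $a(p)>c(p)$ homogeneous of degree zero. Put $y=x/b(p)$, and consider the indirect utility:
\[
    v(p,x)=a(p)B(y)+c(p)\big(1-B(y)\big),\qquad B(y)=\frac{3y^2+y^3}{(1+y)^3}.
\]
Since $B'(y)=6y/(1+y)^4$, Roy's identity gives:
\[
    q=y\nabla b-\frac{x}{6(a-c)}\Big[(3+4y+y^2)\nabla a+(3+4y^{-1}+y^{-2})\nabla c\Big].
\]
This has the form \eqref{gorman} with the five income functions $x^{-1},1,x,x^2,x^3$. Its rank is three wherever the three gradients are independent.\hfill$\blacksquare$
\end{example}

This paper answers both questions, locally in prices. Theorem~\ref{classthm} lists all utility-derived systems of the form \eqref{gorman} near generic prices. There are four types. In the type containing Example~\ref{introex}, one price index moves the positive powers of income and another moves the negative powers. The coefficients solve a hyperbolic system whose data can be chosen freely.

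Our main result, Theorem~\ref{densethm}, shows that this type is as rich as Gorman's bound allows. Every system of constant rank at most three can be approximated, with all its derivatives, by systems \eqref{gorman} that satisfy Slutsky symmetry \emph{exactly}. Thus, if $K$ is not fixed in advance, the bound on rank is the only local implication of exact aggregation that survives small measurement errors. When income may be deflated by a price index, the same is true in rank four.

This does not follow from the Weierstrass theorem. Replacing Engel curves by nearby polynomials destroys symmetry, and in general no polynomial correction restores it, even in rank three (Proposition~\ref{polyprop}). Instead we treat income as a complex variable, and let each relative price index deform the conformal structure of its own region of the Riemann sphere. Interleaving these regions finely produces any desired interaction among the indices. Each region is then replaced by a single pole, and the poles determine the income functions.

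\section{Related Literature}

Exact aggregation originates with \citet{gorman53}, and was extended to nonlinear Engel curves by \citet{muellbauer75}, \citet{gorman81} and \citet{lau82}. It underlies the systems of \citet{dm80} and \citet{bbl97}. \citet{lewbel91} defines rank for arbitrary demand systems, and relates it to the number of price indices in the cost function. \citet{lewbel89} gives the bound of four for deflated income, and \citet{lewbel03} constructs and estimates a system of rank four.

{\bf Gorman Systems}: Besides the rank bound, \citet{gorman81} shows that the income functions are exponential polynomials in log income. He also shows that rank three leaves a logarithmic, a power and a trigonometric case. Our Lemma~\ref{bracketlemma} is a version of his leading-term argument, proved here in the form we need. \citet{lewbel87} finds the preferences with Engel curves linear in income and one other function. Systems of full rank are described by \citet{vdm89}, \citet{lewbel90} and \citet{lafrance05}, and \citet{lbp04,lbp05} also treat a minimal rank deficit. \citet{rf93} connect the problem to Lie's transformation groups of the line, an approach that does not by itself cover reduced rank \citep{jerison93}. \citet{rf98}, with an appendix by Bryant, characterize the integrability conditions in reduced rank geometrically, and deduce the restrictions on the income terms and price matrices. We solve these conditions for every $K$, in terms of free data. To our knowledge, the limits of Gorman systems have not previously been determined.

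{\bf Flexible Functional Forms}: The forms of \citet{diewert71} match a cost function to second order at a point. Those of \citet{gallant81} approximate an indirect utility and its derivatives on a region, but need not aggregate. Theorem~\ref{densethm} gives flexibility in the latter sense together with exact aggregation, in every rank where this is possible.

{\bf Geometric Methods}: Integrable forms that are polynomial in one variable are studied by \citet{cllpt07} as finite Godbillon--Vey sequences. Our logarithmic type is a smooth, local counterpart of their reduction to an ordinary differential equation. To handle homogeneity we straighten a flow that shifts a whole family of functions by a common amount, which makes them jointly quasilinear. \citet[Theorem 5]{cr26} give a global version of this device for profiles of utilities. The proof of our main theorem combines the parameter dependence of quasiconformal maps \citep{ab60}, Runge's theorem, and two ideas from the theory of composite materials: iterated lamination, and analytic dependence on the constituents \citep{milton02}.

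\section{Demand Systems}

Let $\mathcal P\subseteq\R^n_{++}$ be open and let $I\subseteq\R_{++}$ be an open interval. A {\bf demand system} is a smooth map $q:\mathcal P\times I\to\R^n$ satisfying:
\begin{itemize}
    \item[(D.1)] {\bf Adding Up}: $p\cdot q(p,x)=x$.
    \item[(D.2)] {\bf Symmetry}: The Slutsky matrix $\big[\partial q_i/\partial p_j+q_j\,\partial q_i/\partial x\big]$ is symmetric.
\end{itemize}
It is {\bf regular} at $(p,x)$ if $q\gg0$ there and the Slutsky matrix is negative definite on $p^\perp$. A {\bf Gorman system} is a demand system of the form \eqref{gorman}, for some finite $K$.

\subsection{The Share Form}

Let $z=\ln x$, and let $w_i(p,z)=p_iq_i/x$ denote the budget shares. The {\bf share form} is:
\[
    \Omega=\sum_{i=1}^n w_i(p,z)\,d\ln p_i .
\]
We regard it as a 1-form on $\mathcal P$ with parameter $z$, and write $\Omega'$ for its derivative in $z$. Let $E=\sum_ip_i\,\partial/\partial p_i$ be the generator of proportional price changes. By direct calculation, (D.1) and (D.2) are equivalent to:
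\begin{equation}\label{flat}
    \Omega(E)=1\qquad\text{and}\qquad d\Omega+\Omega\wedge\Omega'=0.
\end{equation}
The second equation is the Frobenius condition for $dz=\Omega$, whose solutions are the log expenditure functions.

Contracting it with $E$ gives homogeneity: $Ew_i=-w_i'$. For a Gorman system, the functions $w_i(p,\cdot)$, over all $i$ and $p$, span a finite-dimensional space. This space contains each $Ew_i(p,\cdot)$, so it is closed under differentiation. It therefore consists of exponential polynomials, and:
\begin{equation}\label{exppoly}
    \Omega=\sum_{\lambda,k}z^ke^{\lambda z}\,\omega_{\lambda k}.
\end{equation}
Here the sum is finite, $\lambda\in\CC$, $k\ge0$, and the $\omega_{\lambda k}$ are smooth, complex 1-forms on $\mathcal P$. By analyticity in $z$, a Gorman system extends to a demand system for all $x>0$.

\subsection{Rank \& Price Indices}

The {\bf Engel space} $W(p)$ is the complex span of the functions $w_1(p,\cdot),\ldots,w_n(p,\cdot)$. Its dimension is the {\bf rank} at $p$. By (D.1), it contains the constants.

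A {\bf deflator} is a smooth function $b>0$ of prices with $Eb=b$. A {\bf relative price index} is a smooth function $t$ with $Et=0$. These are the local forms of homogeneity of degree one and zero. The next statement is a smooth version of a representation in \citet{lewbel91}.

\begin{proposition}\label{indexprop}
Suppose a demand system has constant rank $r$ near $p_0$. Then near $p_0$ there are a deflator $b$ and relative price indices $t=(t_1,\ldots,t_{r-1})$, with independent differentials, such that:
\begin{equation}\label{index}
    \Omega=d\ln b+\Theta,\qquad \Theta=\sum_{j=1}^{r-1}\Theta_j(t,\zeta)\,dt_j,\qquad \zeta=\ln(x/b).
\end{equation}
As a form in $t$ with parameter $\zeta$, $\Theta$ satisfies $d\Theta+\Theta\wedge\Theta'=0$. Conversely, any such $\Theta$ defines a demand system via \eqref{index}, for any deflator and any relative price indices.
\end{proposition}

\section{A Classification of Gorman Systems}

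Call a price {\bf generic} for a Gorman system if it has a neighborhood on which the rank is constant, and each $\omega_{\lambda k}$ vanishes either everywhere or nowhere. The generic prices form an open, dense set.

In the following list, $b$ is a deflator, $a$ and $c$ are relative price indices, $\zeta=\ln(x/b)$, and all coefficients are smooth.
\begin{itemize}
    \item[(G.1)] {\bf Two-Index Systems}: $\Omega=d\ln b+X(a,\zeta)\,da$, where $X$ is any real-valued finite sum $\sum X_{\lambda k}(a)\zeta^ke^{\lambda\zeta}$.
    \item[(G.2)] {\bf Logarithmic Systems}: $\Omega=d\ln b+y\,dc+c\,X(a,y)\,da$, where $c>0$, $y=\zeta/c$, and $X=\sum_{k=0}^NX_k(a)y^k$ is any real polynomial in $y$.
    \item[(G.3)] {\bf Power Systems}: For some $\sigma>0$ and $M,N\ge1$,
    \begin{equation}\label{power}
        \Omega=d\ln b+\sum_{k=0}^NX_k(a,c)e^{k\sigma\zeta}\,da+\sum_{k=0}^MY_k(a,c)e^{-k\sigma\zeta}\,dc,
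    \end{equation}
    where the real coefficients satisfy, for all $m\ge0$:
    \begin{equation}\label{goursat}
    \begin{aligned}
        \partial_cX_m&=-\sigma\epsilon_m\sum_{k\ge0}(m+2k)X_{m+k}Y_k,\\
        \partial_aY_m&=\sigma\epsilon_m\sum_{k\ge0}(m+2k)Y_{m+k}X_k.
    \end{aligned}
    \end{equation}
    Here $\epsilon_0=\frac12$, $\epsilon_m=1$ for $m\ge1$, and coefficients out of range are zero.
    \item[(G.4)] {\bf Trigonometric Systems}: Equations \eqref{power} and \eqref{goursat} hold with $\sigma\ne0$ imaginary, $M=N$, $a$ complex-valued, $c=\bar a$ and $Y_k=\overline{X_k}$. The derivatives are Wirtinger derivatives.
\end{itemize}

\begin{theorem}\label{classthm}
Each of (G.1)--(G.4) defines a Gorman system. Conversely, near a generic price, a Gorman system either has rank at most two and is of type (G.1), or has rank three and is of type (G.2), (G.3) or (G.4).
\end{theorem}

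In (G.1) and (G.2) the coefficients are unrestricted, and the expenditure function is found from one ordinary differential equation: $d\zeta/da=X$ or $dy/da=X$, respectively. In the remaining types the coefficients are tied together by \eqref{goursat}. These equations conceal no further compatibility conditions.

\begin{proposition}\label{dataprop}
Fix $\sigma$, $M$ and $N$, and consider germs of solutions of \eqref{goursat} at the origin.
\begin{itemize}
    \item[(i)] In case (G.3), there is exactly one smooth solution for each choice of the $M+N+2$ smooth functions $X_m(a,0)$ and $Y_m(0,c)$.
    \item[(ii)] In case (G.4), every smooth solution is real-analytic. There is exactly one solution for each choice of $N+1$ convergent power series in $a$ as the parts of the Taylor series of $X_0,\ldots,X_N$ not involving $\bar a$.
\end{itemize}
\end{proposition}

\begin{example}
Power systems of all degrees exist in closed form. In Example~\ref{introex}, take:
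\[
    B(y)=(1+y)^{1-M-N}\sum_{k=M}^{M+N-1}\binom{M+N-1}{k}y^k .
\]
Then $B'(y)$ is a positive multiple of $y^{M-1}(1+y)^{-M-N}$, and:
\[
    \Omega=d\ln b-\frac{B\,da+(1-B)\,dc}{(a-c)\,yB'} .
\]
Here $B/(yB')$ is a polynomial of degree $N$ in $y$, and $(1-B)/(yB')$ is one of degree $M$ in $1/y$. The system is regular on any given compact set if $b$ is Cobb-Douglas and $(a,c)$ is sufficiently $C^2$-close to $(1,0)$.\hfill$\blacksquare$
\end{example}

\section{A Converse to the Rank Theorem}

We now ask which demand systems are close to Gorman systems. Throughout, {\bf smooth convergence} on a compact set means uniform convergence of the derivatives of every order. A {\bf deflated Gorman system} is a demand system of the form $\sum_{k=1}^KA_k(p)g_k\big(x/b(p)\big)$, where $b$ is a deflator.

\begin{theorem}\label{densethm}
Let $q$ be a demand system of constant rank $r\le4$ near $p_0$, and let $I_0\subset I$ be a compact interval. Then there are a compact neighborhood $U$ of $p_0$, and demand systems $q^\nu$ defined for all prices near $U$ and all $x>0$, such that $q^\nu\to q$ smoothly on $U\times I_0$ and:
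\begin{itemize}
    \item[(i)] If $r\le3$, each $q^\nu$ is a Gorman system of the form $\sum_{|k|\le N_\nu}A^\nu_k(p)\,x^k$.
    \item[(ii)] If $r=4$, each $q^\nu$ is a deflated Gorman system whose income functions are integer powers of $x/b$ and of $1+x/b$.
\end{itemize}
If $q$ is regular on $U\times I_0$, then so is $q^\nu$ for all large $\nu$.
\end{theorem}

The set $U\times I_0$ does not shrink as the approximation improves. Since a bound on rank is expressed by the vanishing of minors, it passes from generic prices to all prices, and from a sequence to its pointwise limit. This yields a characterization.

\begin{corollary}
For a demand system $q$ of constant rank, the following are equivalent:
\begin{itemize}
    \item[(i)] The rank of $q$ is at most three.
    \item[(ii)] For each compact interval of incomes, $q$ is a pointwise limit of Gorman systems near every price.
    \item[(iii)] Statement (ii) holds with smooth convergence.
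\end{itemize}
\end{corollary}

\subsection{Approximating Expenditure Functions}

By Proposition~\ref{indexprop}, a system of constant rank at most four has, locally, an expenditure function $b(p)\,\varphi\big(t(p),u\big)$ with at most three relative price indices. We approximate $\varphi$ rather than demand, so that symmetry is automatic.

Let $T=[-1,1]^3$, and let $J\subset\R_{++}$ be a compact interval. A {\bf cost family} is a smooth map $\varphi:T\times J\to\R_{++}$ with $\partial_u\varphi>0$. Put:
\[
    y_1=\infty,\qquad y_2=0,\qquad y_3=-1.
\]
Let $\mathcal R_j$ be the space of real rational functions $V$ such that the vector field $V(y)\,\partial_y$ has no pole on the Riemann sphere $\sph$ other than $y_j$. Explicitly:
\[
    \mathcal R_1=\R[y],\qquad \mathcal R_2=\spn\{y^k:k\le2\},\qquad \mathcal R_3=\spn\{(1+y)^k:k\le2\}.
\]
A cost family is {\bf aggregable} if:
\begin{equation}\label{aggregable}
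    \partial\varphi/\partial t_j=V_j(t,\varphi),\qquad j=1,2,3,
\end{equation}
where $t\mapsto V_j(t,\cdot)$ is a smooth map into a finite-dimensional subspace of $\mathcal R_j$.

\begin{theorem}\label{familythm}
Every cost family is a smooth limit of aggregable cost families.
\end{theorem}

This result involves no smallness assumption. Hence, if an expenditure function has the form $b\,\varphi(t,u)$ for a single cost family, the approximation holds on any compact set of prices that $t$ maps into the interior of $T$.

The number three enters the proof at one point. Each index needs its own pole, and the poles must not move with prices if the income functions are to stay fixed. A M\"obius transformation can hold three points in place. Of these, only $0$ and $\infty$ stay in place when income is rescaled. This is why nominal income accommodates two relative price indices, and deflated income three.

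\subsection{The Role of Negative Powers}

Most specifications in use are polynomial in income or in log income. However high their degree, they cannot replace the systems in Theorem~\ref{densethm}.

\begin{proposition}\label{polyprop}
If $q$ is a pointwise limit of Gorman systems that are polynomial in $x$, then $\dim\big(W(p)+\CC e^{-z}\big)\le3$ at every price. If it is a pointwise limit of Gorman systems whose shares are polynomial in $\ln x$, then $\dim\big(W(p)+\CC z\big)\le3$.
\end{proposition}

Thus, in rank three, these specifications require some combination of the budget shares to equal exactly $1/x$, or exactly $\ln x$. The Engel space in Example~\ref{introex} is spanned by $1$, $4y+y^2$ and $4y^{-1}+y^{-2}$, and so violates both restrictions.

\section{Conclusion}

Exact aggregation bounds the rank of a demand system. Locally, and up to an arbitrarily small error, it imposes nothing else on systems of constant rank. The additional rigidity of the familiar rank-three models comes from their choice of income functions.

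Our results have three limits. They do not cover prices at which the rank changes. They give no bound on the number of income functions needed for a given accuracy. Finally, the approximating systems are guaranteed to be regular only on the compact set where the approximation takes place.

\appendix

\section{A Bracket Lemma}

Write $[f,g]=fg'-gf'$. The {\bf support} of a space of exponential polynomials is the set of monomials $z^ke^{\lambda z}$ that occur in at least one of its elements.

\begin{lemma}\label{bracketlemma}
Let $W$ be a complex vector space of exponential polynomials, containing $1$ and with finite support $S$. Suppose that for all $f,g\in W$, every monomial of $[f,g]$ lies in $S$. Let $\Lambda\subset\CC$ be the group generated by the exponents $\lambda$ in $S$. Then $\dim W\le3$. If $\dim W=3$, then either:
\begin{itemize}
    \item[(a)] $\Lambda=0$ and $W=\spn\{1,z,f\}$, for a polynomial $f$; or
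    \item[(b)] $\Lambda=\sigma\mathbb Z\neq0$ and $W=\spn\{1,f_+,f_-\}$, where $f_\pm$ is a polynomial in $e^{\pm\sigma z}$ with no constant term.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $\Lambda=0$, and let $f\in W$ have the largest degree, $N$. If $0\ne g\in W$ has degree $j<N$, then $[f,g]$ has degree $N+j-1$, so $j\le1$. Hence $W\subseteq\spn\{1,z,f\}$.

Now suppose $\Lambda\ne0$. It is a free abelian group of finite rank, so the injective homomorphisms $\ell:\Lambda\to\R$ are dense among all homomorphisms. For such an $\ell$, let $W^\ell$ be the subspace of elements of $W$ whose non-constant monomials all have $\ell(\lambda)<0$.

We claim that $W^\ell$ has codimension one whenever $\ell$ is positive on some exponent. Order the monomials lexicographically by $(\ell(\lambda),k)$. Let $z^ke^{\lambda z}$ be the largest in $S$, and let $f\in W$ contain it. Let $0\ne g\in W$ not contain it, and let $z^je^{\lambda'z}$ be the leading monomial of $g$. If $\lambda'=\lambda$, then $j<k$ and $[f,g]$ contains $z^{k+j-1}e^{2\lambda z}$, which is impossible as $\ell(\lambda)>0$. So $\lambda'\ne\lambda$, and $[f,g]$ contains $z^{k+j}e^{(\lambda+\lambda')z}$. By maximality, either $\ell(\lambda')<0$ or $(\lambda',j)=(0,0)$. Thus $g\in W^\ell$. As $f\notin W^\ell$, the claim follows.

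Assume $\dim W\ge3$. Then every injective $\ell$ takes both signs on the exponents. Otherwise one of $W^{\pm\ell}$ would consist of the constants and have codimension one. Fix $\ell$. The hyperplanes $W^\ell$ and $W^{-\ell}$ meet in the constants. So $\dim W=3$ and $W=\spn\{1,f_+,f_-\}$, where $\pm\ell>0$ on every exponent of $f_\pm$.

Any other injective $\ell'$ gives another such pair. Its members have no constant term, so they lie in $\spn\{f_+,f_-\}$. They share no monomial, so they are multiples of $f_+$ and $f_-$, in some order. Hence, if $\lambda_+$ and $\lambda_-$ are exponents of $f_+$ and $f_-$, every injective $\ell'$ gives them opposite signs. They are therefore linearly dependent over $\mathbb Q$, since otherwise some injective $\ell'$ would be positive on both. It follows that $\Lambda=\sigma\mathbb Z$. We choose the sign of $\sigma$ so that the exponents of $f_\pm$ are positive multiples of $\pm\sigma$.

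It remains to exclude powers of $z$. Let $k_\pm$ be the highest power of $z$ in $f_\pm$, and let $F_\pm$ be its coefficient, a polynomial in $e^{\pm\sigma z}$. The coefficient of $z^{k_++k_-}$ in $[f_+,f_-]$ is $[F_+,F_-]$. Order exponents as multiples of $\sigma$. The lowest exponent of $[F_+,F_-]$ is then the sum of the lowest exponents of $F_+$ and $F_-$. In particular, $[F_+,F_-]\neq0$. If $k_+,k_-\ge1$, this contradicts $k_++k_->\max(k_+,k_-)$. If $k_+>k_-=0$, then every exponent of $[F_+,F_-]$ must occur in $F_+$, which fails for the lowest one. The case $k_->k_+=0$ is symmetric. Thus $k_+=k_-=0$.
\end{proof}

\section{Proof of Theorem \ref{classthm}}

\begin{proof}
Consider first a form $\Theta=X\,da+Y\,dc$, with $X=\sum_jX_je^{j\sigma\zeta}$ and $Y=\sum_kY_ke^{-k\sigma\zeta}$. The equation $d\Theta+\Theta\wedge\Theta'=0$ reads:
\[
    \partial_aY-\partial_cX=\sigma\sum_{j,k\ge0}(j+k)X_jY_k\,e^{(j-k)\sigma\zeta}.
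\]
Comparing coefficients, this is equivalent to the equations \eqref{goursat} with $m\ge1$, together with:
\begin{equation}\label{zeromode}
    \partial_aY_0-\partial_cX_0=2\sigma\sum_kkX_kY_k .
\end{equation}

\emph{Sufficiency.} Equations \eqref{goursat} imply \eqref{zeromode}, so (G.3) and (G.4) are demand systems by Proposition~\ref{indexprop}. So is (G.1), since the condition on $\Theta$ is empty when there is one relative price index. In (G.2) we have $\Omega(E)=1$ and $dz-\Omega=c\,(dy-X(a,y)\,da)$, which is integrable. In each case the shares are combinations of finitely many fixed monomials $z^ke^{\lambda z}$, so \eqref{gorman} holds.

\emph{Necessity.} Work near a generic price, with $I=\R_{++}$. The Engel space is $W(p)=\{\Omega(\xi):\xi\in\CC^n\}$. Its support $S$ consists of the monomials with $\omega_{\lambda k}\ne0$, and does not depend on $p$. By \eqref{flat}:
\[
    [\Omega(\xi),\Omega(\xi')]=(\Omega\wedge\Omega')(\xi,\xi')=-d\Omega(\xi,\xi'),
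\]
and the right side involves only monomials in $S$. Thus Lemma~\ref{bracketlemma} applies, and the rank is at most three. If it is at most two, Proposition~\ref{indexprop} and \eqref{exppoly} give (G.1). Suppose it is three.

\emph{Case (a).} Here $\Omega=\sum_{k=0}^Nz^k\omega_k$ with $N\ge2$. The form $\omega_N$ vanishes nowhere, and each $\omega_k$ with $k\ge2$ is a multiple of it. The coefficient of $z^N$ in \eqref{flat} gives $d\omega_N=-(N-1)\,\omega_1\wedge\omega_N$. By the Frobenius theorem, $\omega_N$ is locally a multiple of some $da\ne0$. From $\Omega(E)=1$ we get $\omega_0(E)=1$, $\omega_1(E)=0$ and $Ea=0$.

On a level set of $a$, $\Omega$ restricts to $\omega_0+z\omega_1$. There \eqref{flat} says $d\omega_1=0$ and $d\omega_0+\omega_0\wedge\omega_1=0$. Apply the Poincar\'e lemma with $a$ as a parameter, first to write $\omega_1$ as $d\ln c$ on the level sets, and then to write the closed form $\omega_0/c$ as $d(\beta/c)$. We obtain smooth functions $c>0$ and $\beta$ with:
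\[
    dc\equiv c\,\omega_1,\qquad d\beta\equiv\omega_0+\beta\omega_1\pmod{da}.
\]
Hence $Ec=0$, and $b=e^\beta$ is a deflator. Substituting $z=\beta+cy$ gives $dz-\Omega=c\,(dy-X\,da)$, where $X(p,y)$ is a polynomial in $y$. Integrability of this form says that $d_pX\wedge da=0$. So the coefficients of $X$ are locally functions of $a$, which is (G.2).

\emph{Case (b).} As $\Omega$ is real, $\Lambda=\sigma\mathbb Z$ is closed under conjugation. So $\sigma$ is either imaginary or real, and in the latter case we take it positive. By Proposition~\ref{indexprop}, $\Omega=d\ln b+\Theta$ with $\Theta=\sum_{k=-M}^Ne^{k\sigma\zeta}\theta_k$, where the $\theta_k$ are 1-forms in two variables. By the lemma, $\theta_N$ and $\theta_{-M}$ are independent, and $\theta_k$ is a multiple of $\theta_N$ for $k>0$ and of $\theta_{-M}$ for $k<0$.

If $\sigma$ is real, integrating factors give coordinates $(a,c)$ with $\theta_N$ a multiple of $da$ and $\theta_{-M}$ a multiple of $dc$. If $\sigma$ is imaginary, then $M=N$ and $\theta_{-k}=\overline{\theta_k}$. As $\theta_N\wedge\overline{\theta_N}\ne0$, there is an isothermal coordinate $a$ with $\theta_N$ a multiple of $da$, and we put $c=\bar a$. In either case $\Omega$ has the form \eqref{power}, and satisfies \eqref{zeromode} and the equations \eqref{goursat} with $m\ge1$.

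Finally, replacing $b$ by $be^{h(a,c)}$, for real $h$, preserves this form. It replaces $(X_0,Y_0)$ by $(X_0-\partial_ah,\,Y_0-\partial_ch)$. Choose $h$ with $2\partial_a\partial_ch=\partial_cX_0+\partial_aY_0$. This is a wave or Poisson equation with smooth, real right side, so it has a smooth, real local solution. After this change $\partial_cX_0+\partial_aY_0=0$. Together with \eqref{zeromode}, this gives \eqref{goursat} for $m=0$.
\end{proof}

\section{Proof of Theorem \ref{familythm}}

\subsection{Preliminaries}

We write $u=\xi+i\eta$ for a complex variable, $\HH$ for the open upper half-plane, and $\mathfrak B$ for the open unit ball of $L^\infty(\CC)$. We use the following facts \citep{ab60,ahlfors66}.
\begin{itemize}
    \item[(Q.1)] For each $\mu\in\mathfrak B$ there is a unique quasiconformal homeomorphism $f^\mu$ of $\sph$ that fixes $y_1,y_2,y_3$ and has Beltrami coefficient $\mu$, that is, $\partial_{\bar u}f^\mu=\mu\,\partial_uf^\mu$ almost everywhere. If a quasiconformal homeomorphism $g$ has the same coefficient on an open set $O$, then $f^\mu\circ g^{-1}$ is conformal on $g(O)$.
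    \item[(Q.2)] For $k<1$, the set $\{f^\mu:\|\mu\|_\infty\le k\}$ is compact under locally uniform convergence on $\CC$.
    \item[(Q.3)] For compact $C\subset\CC$, the map $\mu\mapsto f^\mu|_C$ is holomorphic, and hence smooth, from $\mathfrak B$ to the Banach space of continuous functions on $C$.\footnote{This is often stated for each $u$ along complex lines in $\mathfrak B$. The two forms are equivalent because the map is locally bounded, by (Q.2).}
\end{itemize}
In real coordinates, the Beltrami equation is:
\begin{equation}\label{beltrami}
    \partial_\eta f=\tau\,\partial_\xi f,\qquad \tau=i\,\frac{1-\mu}{1+\mu}\in\HH .
\end{equation}
Conjugating $\mu$ replaces $\tau$ by $-\bar\tau$.

A set is {\bf symmetric} if it is invariant under conjugation, and a function is symmetric if it commutes with conjugation. A {\bf structure} is a smooth map $t\mapsto\mu_t$ from $T$ to $\mathfrak B$, whose values are symmetric and vanish on a fixed complex neighborhood of $J$. By uniqueness, $f^{\mu_t}$ is then symmetric. It fixes $-1$ and $0$, so it is increasing on $\R$, and it is conformal near $J$. By (Q.3) and the Cauchy estimates:
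\[
    \varphi(t,u)=f^{\mu_t}(u),\qquad (t,u)\in T\times J,
\]
is a cost family, which we call the {\bf trace} of the structure. The same two facts give:
\begin{itemize}
    \item[(Q.4)] If structures $\mu^\nu$ vanish on a common neighborhood of $J$ and converge to a structure $\mu$ in $C^\infty(T;L^\infty)$, then their traces converge smoothly to that of $\mu$.
\end{itemize}

A {\bf step structure} is specified by finitely many closed, axis-parallel rectangles in $\overline\HH$, disjoint from $J$ and with disjoint interiors. Each rectangle carries a smooth map $\tau:T\to\HH$, its {\bf material}. On the rectangle, $\mu_t$ is the constant corresponding to $\tau(t)$ under \eqref{beltrami}. It is extended symmetrically to the mirror images, and by zero elsewhere. A step structure is {\bf separated} if its rectangles are pairwise disjoint and lie in $\HH$, and each material depends on only one of $t_1,t_2,t_3$.

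We show first that the traces of separated structures are dense among cost families, and then that each is a limit of aggregable families.

\subsection{Separating the Indices}

\begin{lemma}\label{steplemma}
Every cost family is a smooth limit of traces of step structures.
\end{lemma}

\begin{proof}
Real polynomials are dense in $C^\infty(T\times J)$, so we may assume $\varphi$ is one. Let $\mathcal N\supset J$ be a symmetric open rectangle on which $u$, $\varphi(t,u)$ and $\partial_u\varphi(t,u)$ have positive real part for all $t\in T$. For $s\in[0,1]$, put $\psi_{t,s}(u)=(1-s)u+s\varphi(t,u)$. Its derivative has positive real part on the convex set $\mathcal N$, so it is injective there. Its image lies in the right half-plane.

Let $\chi$ be a real, symmetric cutoff function with compact support in $\mathcal N$, equal to one on an open set $\mathcal N_0\supset J$. Extend the $s$-dependent vector field $(\chi\,\partial_s\psi_{t,s})\circ\psi_{t,s}^{-1}$ by zero, and let $\Phi_t$ be its flow from $s=0$ to $s=1$. Then $\Phi_t$ is a symmetric diffeomorphism of $\CC$, smooth in $t$. It equals $\varphi(t,\cdot)$ on $\mathcal N_0$, and the identity outside a fixed compact subset of the right half-plane.

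Hence $\Phi_t=f^{\mu_t}$, where $\mu_t(u)$ is smooth in $(t,u)$, compactly supported, and zero on $\mathcal N_0$. This is a structure with trace $\varphi$. Take a square grid having the real axis as one of its lines, and replace $\mu_t$ on each square by its value at the center. For small mesh, this gives step structures that vanish on a common neighborhood of $J$. They converge to $\mu$ in $C^\infty(T;L^\infty)$, so (Q.4) applies.
\end{proof}

\begin{lemma}\label{laminatelemma}
Let $R$ be a rectangle of a step structure, with material $\tau$, and let $\tau_1,\ldots,\tau_L:T\to\HH$ be smooth. For $\nu\ge2$, modify the structure in one of the following ways.
\begin{itemize}
    \item[(a)] If $\tau=\frac1L\sum_l\tau_l$, cut $R$ into $\nu L$ congruent horizontal strips, and give them the materials $\tau_1,\ldots,\tau_L$ cyclically.
    \item[(b)] If $1/\tau=\frac1L\sum_l1/\tau_l$, do the same with vertical strips.
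    \item[(c)] Shrink $R$ about its center by the factor $1-1/\nu$.
\end{itemize}
In each case, the traces converge smoothly to the original trace as $\nu\to\infty$.
\end{lemma}

\begin{proof}
The modified structures use a list of materials that does not depend on $\nu$. Regard the values of these materials, and the values on the mirror images, as independent variables $\mathbf m\in\HH^d$. Let $f^\nu(\mathbf m;\cdot)$ be the solution of \eqref{beltrami}, normalized as in (Q.1), for the $\nu$th pattern. Let $f(\mathbf m;\cdot)$ be the solution for the original pattern. In (a) and (b), this means that $R$ and its mirror image carry the arithmetic or harmonic means of the relevant variables, which again lie in $\HH$.

Fix $\mathbf m$. By (Q.2), each subsequence of $f^\nu$ has a further subsequence converging locally uniformly to a normalized quasiconformal map $f^\infty$. In case (a), the coefficient $\tau^\nu$ depends only on $\eta$ in the interior of $R$. There, in the sense of distributions:
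\[
    \partial_\eta f^\nu=\partial_\xi(\tau^\nu f^\nu).
\]
Now $\tau^\nu$ converges weakly-$*$ to its mean $\tau$, and $f^\nu$ converges uniformly on $R$. Hence $\partial_\eta f^\infty=\tau\,\partial_\xi f^\infty$ in the interior of $R$. In case (b), argue in the same way with $\partial_\xi f^\nu=\partial_\eta(f^\nu/\tau^\nu)$. In case (c), $\tau^\nu$ eventually equals $\tau$ on each compact subset of the interior of $R$. The mirror image is treated likewise, and elsewhere the equation does not depend on $\nu$. The edges have measure zero, so $f^\infty=f(\mathbf m;\cdot)$ by uniqueness. Thus the whole sequence converges to $f(\mathbf m;\cdot)$.

Let $\mathcal N$ be an open neighborhood of $J$ that meets none of the original rectangles or their mirror images. By (Q.1)--(Q.3), the $f^\nu$ are holomorphic and locally uniformly bounded on $\HH^d\times\mathcal N$. By Montel's theorem, they converge there locally uniformly, with all derivatives. The traces are obtained by composing with a single smooth map $t\mapsto\mathbf m(t)$, so they converge smoothly.
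\end{proof}

\begin{lemma}\label{meanlemma}
Every smooth $\tau:T\to\HH$ is a smooth limit of functions:
\begin{equation}\label{means}
    \frac1L\sum_{l=1}^L\bigg(\frac13\sum_{j=1}^3\frac1{\tau_{lj}(t_j)}\bigg)^{-1},
\end{equation}
where each $\tau_{lj}:[-1,1]\to\HH$ is smooth.
\end{lemma}

\begin{proof}
Extend $\tau$ to a neighborhood of $T$, and multiply it by a nonnegative cutoff function equal to one on $T$. This gives a smooth, compactly supported map $\R^3\to\HH\cup\{0\}$. Let $\kappa_\varepsilon(t)=C_\varepsilon/\sum_je^{t_j^2/\varepsilon^2}$, with $C_\varepsilon$ chosen to make the integral one. These kernels form an approximate identity, so $\tau*\kappa_\varepsilon\to\tau$ smoothly. For fixed $\varepsilon$, the Riemann sums of $\int\tau(s)\kappa_\varepsilon(t-s)\,ds$ converge smoothly on $T$. After zero terms are dropped, such a sum is:
\[
    \sum_{l=1}^L\frac{\gamma_l}{\sum_je^{(t_j-s_{lj})^2/\varepsilon^2}},\qquad\gamma_l\in\HH .
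\]
This is \eqref{means} with $\tau_{lj}(t_j)=\frac L3\gamma_l\,e^{-(t_j-s_{lj})^2/\varepsilon^2}$.
\end{proof}

\begin{lemma}\label{separatedlemma}
Every cost family is a smooth limit of traces of separated structures.
\end{lemma}

\begin{proof}
By Lemma~\ref{steplemma}, it suffices to treat the trace of a step structure. By Lemma~\ref{meanlemma} and (Q.4), we may assume that each material has the form \eqref{means}. Apply Lemma~\ref{laminatelemma}(a) to each rectangle in turn. Then apply part (b) to each of the resulting strips, after which every material depends on a single $t_j$. Finally, apply part (c) to every rectangle. There are finitely many steps, and the error at each can be made arbitrarily small in any given $C^k$ norm.
\end{proof}

\subsection{From Separated Structures to Poles}

\begin{lemma}\label{rungelemma}
Fix $j$. Let $\Delta'\subset\operatorname{int}\Delta$ be symmetric closed Jordan discs in $\sph$, with $y_j\in\operatorname{int}\Delta'$. Let $s\mapsto\mu_s$ be a smooth map $[-1,1]\to\mathfrak B$ whose values are symmetric and vanish off $\Delta'$. Then $\mu$ is a limit in $C^\infty([-1,1];L^\infty)$ of maps $\hat\mu$ with the following properties.
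\begin{itemize}
    \item[(i)] Each $\hat\mu_s$ is symmetric and vanishes off $\Delta$. It is the Beltrami coefficient of a quasiconformal homeomorphism $\hat g_s$ of $\sph$, which fixes $y_j$ and is continuous in $s$.
    \item[(ii)] Off $\Delta$, $\hat g_s(u)$ is smooth in $(s,u)$ and satisfies $\partial_s\hat g_s=Q(s,\hat g_s)$. Here $s\mapsto Q(s,\cdot)$ is a smooth map into a finite-dimensional subspace of $\mathcal R_j$.
\end{itemize}
\end{lemma}

\begin{proof}
If $j\ne1$, the change of coordinate $u\mapsto-1/(u-y_j)$ carries the vector fields in $\mathcal R_j$ onto those in $\mathcal R_1$. It preserves symmetry, and acts on Beltrami coefficients by a linear isometry. So we may take $y_j=\infty$.

Let $D=\sph\setminus\Delta'$ and $D_0=\sph\setminus\Delta$. Choose symmetric Jordan domains with $D_0\Subset D_1\Subset D_2\Subset D$. On $D$, the map $g_s=f^{\mu_s}$ is conformal and depends smoothly on $s$. Thus:
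\[
    Z(s,\cdot)=(\partial_sg_s)\circ g_s^{-1}
\]
is holomorphic and symmetric on $g_s(D)$, and jointly smooth.

Each $s_0\in[-1,1]$ has a compact interval neighborhood on which $g_s(\overline{D_1})\subset O\subset g_s(D)$, where $O=g_{s_0}(D_2)$. On this interval, $Z$ is a smooth function of $s$ with values in the holomorphic functions on $O$. It is therefore the limit, with all derivatives, of its Bernstein polynomials in $s$. As $O$ is simply connected, Runge's theorem approximates their coefficients locally uniformly on $O$ by polynomials in $y$. By symmetry these may be taken real.

Patch finitely many such approximations with a fixed partition of unity in $s$. We obtain real polynomials $Q^\nu(s,y)$ in $y$, with coefficients smooth in $s$ and degree bounded in $s$. They converge smoothly to $Z$ on a neighborhood of $\{(s,g_s(u)):|s|\le1,\ u\in\overline{D_1}\}$.

Let $\tilde g_s(u)$ solve $\partial_s\tilde g_s=Q^\nu(s,\tilde g_s)$ with $\tilde g_0=g_0$. By continuous dependence for ordinary differential equations, for large $\nu$ it is defined on $[-1,1]\times\overline{D_1}$, and it converges smoothly there to $g$. It is symmetric and holomorphic in $u$. Let $\chi$ be a real, symmetric cutoff function with compact support in $D_1$, equal to one on $D_0$. Define:
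\[
    h_s(u)=u+\chi(u)\big(g_s^{-1}(\tilde g_s(u))-u\big),\qquad \hat g_s=g_s\circ h_s .
\]
As $\nu\to\infty$, $h_s(u)\to u$ smoothly in $(s,u)$. So for large $\nu$, $h_s$ is an orientation-preserving diffeomorphism. It is the identity off $D_1$, and hence maps $D_1$ onto itself. Since $g_s$ is conformal on $D_1$, the Beltrami coefficient $\hat\mu_s$ of $\hat g_s$ equals that of $h_s$ on $D_1$, and equals $\mu_s$ elsewhere. Thus $\hat\mu\to\mu$ in $C^\infty([-1,1];L^\infty)$. On $D_0$ we have $\hat g_s=\tilde g_s$, which gives (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{familythm}]
By Lemma~\ref{separatedlemma}, it suffices to approximate the trace of a separated structure. Assign each rectangle to an index $j$ such that its material depends only on $t_j$. Then $\mu_t=\sum_j\mu^j_{t_j}$, where $\mu^j$ is supported on the rectangles assigned to $j$ and their mirror images.

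\emph{Step 1: Three discs.} Join each rectangle assigned to $j$ to the point $y_j$, by a polygonal arc lying in $\HH$ apart from that endpoint. Choose the arcs one at a time, so that each avoids the other rectangles, and meets earlier arcs only at $y_j$. This is possible because the complement in $\HH$ of the rectangles and the arcs already drawn remains connected.

Adding mirror images, we obtain three disjoint, compact, contractible, symmetric sets. The $j$th meets $\R\cup\{\infty\}$ exactly in $y_j$. Thin symmetric neighborhoods of these sets give closed Jordan discs $\Delta_j'\subset\operatorname{int}\Delta_j$ as in Lemma~\ref{rungelemma}, with $\Delta_1,\Delta_2,\Delta_3$ and $J$ pairwise disjoint. Put:
\[
    \mathcal A=\sph\setminus(\Delta_1\cup\Delta_2\cup\Delta_3),\qquad \mathcal A_j=\mathcal A\cup\Delta_j .
\]
The open sets $\mathcal A_j$ cover $\sph$, and any two of them meet exactly in $\mathcal A\supset J$.

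\emph{Step 2: The approximating family.} Apply Lemma~\ref{rungelemma} to each $\mu^j$, obtaining $\hat\mu^j$, $\hat g^j$ and $Q_j$. Then $\hat\mu_t=\sum_j\hat\mu^j_{t_j}$ is a structure that vanishes on $\mathcal A$. By (Q.4), its trace can be made arbitrarily close to that of $\mu$. We show that this trace is aggregable.

Let $f_t=f^{\hat\mu_t}$. On $\mathcal A_j$, the maps $f_t$ and $\hat g^j_{t_j}$ have the same Beltrami coefficient. By (Q.1):
\begin{equation}\label{factor}
    f_t=F^j_t\circ\hat g^j_{t_j}\quad\text{on }\mathcal A_j,
\end{equation}
where $F^j_t$ is conformal on $\hat g^j_{t_j}(\mathcal A_j)$ and fixes $y_j$.

The map $F^j_t(y)$ is jointly smooth in $(t,y)$. Over $\mathcal A$ this holds because $f_t$ and $\hat g^j_{t_j}$ are conformal and jointly smooth there. Over $\Delta_j$ it then follows from Cauchy's formula, applied on a Jordan curve in $\hat g^j_{t_j}(\mathcal A)$ that separates $\hat g^j_{t_j}(\Delta_j)$ from the images of the other two discs. Locally in $t$ this curve can be held fixed, and we use M\"obius coordinates in which the enclosed disc and its image are bounded.

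\emph{Step 3: Its velocities are rational.} Let $V_i(t,\cdot)=(\partial_{t_i}f_t)\circ f_t^{-1}$, a holomorphic vector field on $f_t(\mathcal A)$. Differentiating \eqref{factor} on $\mathcal A$ gives, for each $j$:
\[
    V_i(t,\cdot)=(\partial_{t_i}F^j_t)\circ(F^j_t)^{-1}+\delta_{ij}\,(F^j_t)_*\big(Q_j(t_j,\cdot)\,\partial_y\big),
\]
where $\delta_{ij}$ is the Kronecker symbol and the star denotes push-forward. The first term on the right is a holomorphic vector field on all of $f_t(\mathcal A_j)$. The second is meromorphic there. Its only possible pole is at $F^j_t(y_j)=y_j$, and has the same order as the pole of $Q_j(t_j,\cdot)\,\partial_y$.

These three extensions agree on their common overlap $f_t(\mathcal A)$. So $V_i(t,\cdot)$ extends to a meromorphic vector field on $\sph$ with no pole other than $y_i$, and the order of that pole is bounded independently of $t$. It is real on the interval $f_t(J)$. Hence it lies in a fixed finite-dimensional subspace of $\mathcal R_i$. Locally in $t$, its coefficients are linear functions of its values at finitely many fixed points of $f_t(\mathcal A)$, so they are smooth. This is \eqref{aggregable}.
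\end{proof}

\section{Proof of Theorem \ref{densethm}}

\begin{proof}
Take $b$, $t$ and $\Theta$ from Proposition~\ref{indexprop}, with $t(p_0)=0$. Put $V_j(t,y)=y\,\Theta_j(t,\ln y)$. Then:
\begin{equation}\label{qform}
    q(p,x)=\frac xb\,\nabla b+b\sum_{j<r}V_j\Big(t,\frac xb\Big)\nabla t_j,
\end{equation}
and the condition on $\Theta$ becomes:
\begin{equation}\label{vflat}
    \partial_{t_i}V_j+V_i\,\partial_yV_j=\partial_{t_j}V_i+V_j\,\partial_yV_i .
\end{equation}
Choose a compact interval $J\subset I/b(p_0)$ containing $I_0/b(p_0)$ in its interior. By \eqref{vflat} and the Frobenius theorem, the equations $\partial_{t_j}\varphi=V_j(t,\varphi)$, $\varphi(0,u)=u$ have a smooth solution for $u\in J$ and $t$ in a small cube. It satisfies $\partial_u\varphi>0$. Rescale $t$ so that the cube is $[-1,1]^{r-1}$, and regard $\varphi$ as a cost family that does not depend on the $t_j$ with $j\ge r$. Choose $U$ so small that $t(U)$ lies in the open cube, and $x/b(p)\in\varphi(t(p),\operatorname{int}J)$ for all $(p,x)\in U\times I_0$.

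Theorem~\ref{familythm} gives aggregable families $\varphi^\nu\to\varphi$, with fields $V_j^\nu$. Since:
\[
    V_j^\nu(t,\cdot)=\partial_{t_j}\varphi^\nu(t,\cdot)\circ\varphi^\nu(t,\cdot)^{-1},
\]
we have $V^\nu_j\to V_j$ smoothly on compact subsets of $\{(t,\varphi(t,u)):u\in\operatorname{int}J\}$. By equality of the mixed partials of $\varphi^\nu$, the $V_j^\nu$ satisfy \eqref{vflat} for $y\in\varphi^\nu(t,J)$. They are rational in $y$, so they satisfy it for all $y>0$.

Set $t_j=0$ for $j\ge r$, and define $q^\nu$ by \eqref{qform} with $V_j^\nu$ in place of $V_j$. By Proposition~\ref{indexprop}, $q^\nu$ is a demand system for all $x>0$. It converges smoothly to $q$ on $U\times I_0$. If $r\le3$, only $V_1^\nu$ and $V_2^\nu$ can appear. These are Laurent polynomials in $x/b$, and hence in $x$, which proves (i). If $r=4$, then $V^\nu_3$ adds finitely many powers of $1+x/b$, which proves (ii). Finally, on a compact set, regularity is an open condition in the $C^1$ norm.
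\end{proof}

\section{Proposition Proofs}

\subsection{Proof of Proposition \ref{indexprop}}

\begin{proof}
As $z$ varies, the covectors $\Omega(p,z)$ span a space of dimension $r$. Near $p_0$ these spaces form a bundle, with a frame $\Omega(\cdot,z_1),\ldots,\Omega(\cdot,z_r)$. Every $\Omega(\cdot,z)$ and $\Omega'(\cdot,z)$ is a section of it. By \eqref{flat} and the Frobenius theorem, its annihilator is locally tangent to the connected fibers of a submersion $\pi$ onto an $r$-dimensional manifold.

Vectors tangent to the fibers annihilate both $\Omega$ and $d\Omega=-\Omega\wedge\Omega'$. So each $\Omega(\cdot,z)$ descends to the quotient, where the $\Omega(\cdot,z_i)$ form a coframe. Since $\Omega(E)=1$, $\pi$ maps $E$ to the nowhere-zero vector field on which all members of this coframe equal one. Choose coordinates $(\beta,t)$ on a box in which this field is $\partial_\beta$. Then $b=e^\beta$ is a deflator, the $t_j$ are relative price indices, and $\Omega=d\beta+\sum_j\Omega_j(\beta,t,z)\,dt_j$.

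Contracting \eqref{flat} with $\partial_\beta$ gives $(\partial_\beta+\partial_z)\Omega_j=0$. Hence $\Omega_j=\Theta_j(t,z-\beta)$. Finally, for any form \eqref{index} we have $\Omega(E)=1$, and $d\Omega+\Omega\wedge\Omega'$ is the pullback of $d\Theta+\Theta\wedge\Theta'$, because the two terms in $d\beta\wedge\Theta'$ cancel. This gives the remaining assertions.
\end{proof}

\subsection{Proof of Proposition \ref{dataprop}}

\begin{proof}
(i) Integrate the first set of equations in \eqref{goursat} from $c=0$, and the second from $a=0$. The right sides are polynomial in the unknowns. So on a small square, the resulting integral operator is a contraction of a ball of continuous functions. This gives local existence and uniqueness.

Write $\mathbf X=(X_m)$ and $\mathbf Y=(Y_m)$, and suppose both are $C^k$, with $k\ge0$. Then $\partial_c\mathbf X$ and $\partial_a\mathbf Y$ are $C^k$, by \eqref{goursat}. The vector $\mathbf X$ solves a linear ordinary differential equation in $c$ whose coefficients are linear in $\mathbf Y$. Hence $\partial_a\mathbf X$ exists and solves the differentiated equation, which has $C^k$ coefficients and smooth initial data. So $\mathbf X$ is $C^{k+1}$, and likewise $\mathbf Y$. By induction the solution is smooth.

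(ii) The first set of equations expresses $\partial_{\bar a}\mathbf X$ as a polynomial in $\mathbf X$ and $\overline{\mathbf X}$, and the second set is its conjugate. This is an analytic elliptic system, and smooth solutions of such systems are real-analytic \citep{morrey58}. A solution therefore extends to a holomorphic solution of \eqref{goursat} in independent complex variables $(a,c)$, with $Y_m(0,c)=\overline{X_m(\bar c,0)}$.

The contraction argument, applied to bounded holomorphic functions on a small bidisc, gives exactly one holomorphic solution for each choice of such data. Since $\bar\sigma=-\sigma$, the substitution:
\[
    \big(\mathbf X(a,c),\mathbf Y(a,c)\big)\mapsto\big(\overline{\mathbf Y(\bar c,\bar a)},\overline{\mathbf X(\bar c,\bar a)}\big)
\]
preserves the equations and the data. By uniqueness it fixes the solution. Thus $\mathbf Y=\overline{\mathbf X}$ on $c=\bar a$, as required.
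\end{proof}

\subsection{Proof of Proposition \ref{polyprop}}

\begin{proof}
Each inequality says that certain $4\times4$ determinants vanish, whose entries are values of the shares and of $e^{-z}$ or $z$. It therefore suffices to prove it for the approximating systems, at generic prices. It is trivial if the rank is at most two. In rank three, apply Lemma~\ref{bracketlemma} as in the proof of Theorem~\ref{classthm}. If the shares are polynomial in $z$, case (a) holds and $z\in W(p)$. If demand is polynomial in $x$, the shares involve only the $e^{kz}$ with integer $k\ge-1$. Then case (b) holds with $\sigma>0$, and $f_-$ is a multiple of $e^{-z}$.
\end{proof}

\end{document}
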